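# KINETIC LIMIT OF NON-EQUILIBRIUM THERMO FIELD DYNAMICS FOR INHOMOGENEOUS AND SPIN-POLARIZED RELATIVISTIC FIELDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dirac and scalar fields with a Yukawa coupling $g$ and a fixed momentum cutoff are studied in non-equilibrium thermo field dynamics. The Bogoliubov parameters depend on position and spin. We prove that the solution of the self-consistent one-loop Schwinger–Dyson equation is described by an inhomogeneous quantum Boltzmann equation for spin matrices, which contains a precession term. The error is $O(g^2)$ for times up to $T/g^2$, for every $T$ and for smooth periodic data of any size. This order is optimal. We also prove that the Schwinger–Dyson equation is the exact limit of a Hamiltonian dynamics with many flavors. For a self-interacting complex scalar field, the Schwinger–Dyson equation obeys the same error bound as long as the Boltzmann distribution stays bounded.

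*Keywords:* thermo field dynamics; quantum Boltzmann equation; spin transport; inhomogeneous system.

## 1. Introduction

Relativistic matter in heavy ion collisions and in the early universe is inhomogeneous, and it can carry a spin polarization. Its relaxation is usually computed from a quantum Boltzmann equation. Relaxation takes a time of order $g^{-2}$, on which perturbation theory of any fixed order breaks down. A derivation of the Boltzmann equation from field theory therefore needs an error estimate on that time scale.

Non-equilibrium thermo field dynamics (NETFD) describes the distribution by a time-dependent Bogoliubov parameter, which is fixed by a self-consistency renormalization condition [1,2]. Mizutani and Inagaki [3] applied it to relativistic complex scalar and Dirac fields and obtained Boltzmann equations at the lowest order. They assumed a homogeneous state, spin-independent parameters and time-independent energies, and they listed the removal of these assumptions as open problems. The neglected terms were not estimated. Later work in NETFD treats time-dependent energies and trapped systems, again perturbatively [4,5].

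Boltzmann equations for spin and flavor matrices are known from formal expansions [6–8]. Derivations from the Kadanoff–Baym equations [9] use gradient or WKB expansions, or an ansatz for the two-time functions [7,10,11]. The principal value term that appears for matrices has been analyzed for the homogeneous Hubbard–Boltzmann equation [12].

Rigorous results are more limited. The derivation in Ref. 13 assumes that the state stays close to a Gaussian one. Ref. 14 treats equilibrium correlations of lattice fermions in four or more dimensions for short kinetic times. For classical waves, the homogeneous kinetic equation has been derived for long times [15], and there are inhomogeneous results [16,17]. These works concern a single field. With many flavors and suitable couplings, diagram counting leads to closed Schwinger–Dyson equations [18–20].

In this paper we remove the three assumptions of Ref. 3 and prove a sharp error bound on every finite interval of kinetic time. For a model with many flavors we start from the Hamiltonian. We know of no earlier proof that an inhomogeneous Boltzmann equation for spin matrices follows from the Schwinger–Dyson equation or from unitary dynamics.

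In §2 we introduce the propagators and the self-consistency condition. In §3 we give the Boltzmann equation and state the error bound. In §4 we show that a quasi-particle propagator nearly solves the Schwinger–Dyson equation. In §5 we prove that the true solution stays close to it. In §6 the Schwinger–Dyson equation is derived from a Hamiltonian. In §7 we treat the complex scalar field, and §8 is the conclusion.

## 2. Thermal Propagators and the Self-Consistency Condition

### 2.1. Fields and propagators

We consider a Dirac field of mass $m_F>0$ and a neutral scalar field of mass $m_B>0$ in three space dimensions, with $m_B\ne2m_F$. We write
$$
\varepsilon=g^2,\qquad \omega_{F,B}(k)=\sqrt{k^2+m_{F,B}^2},\qquad \int_k=\int\frac{d^3k}{(2\pi)^3},\qquad \langle u\rangle=\sqrt{1+u^2}.
$$
The cutoff $\chi\in C_c^\infty(\mathbb R^3)$ is real and even, and equals one on a ball around the origin. The ball is arbitrarily large but fixed.

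Let $b(x)$ be the scalar annihilation operator. Both fields are put in first-order form:
$$
\begin{aligned}
&\Phi_F=\psi,&&\kappa_F=1,&&h_F=\gamma^0(\boldsymbol\gamma\cdot k+m_F),&&c_F=\chi,\\
&\Phi_B=(b,b^\dagger)^T,&&\kappa_B=\mathrm{diag}(1,-1),&&h_B=\omega_B\kappa_B,&&c_B=\chi\,(2\omega_B)^{-1/2}(1,1).
\end{aligned}
$$
Here $k=-i\nabla$, and the labels $F,B$ are omitted in formulas valid for both. We have $h=\sum_{\sigma=\pm}\sigma\omega P_\sigma$ with orthogonal projections $P_\sigma(k)$. The interaction is
$$
H_{int}=g\int d^3x\,(c_F\psi)^\dagger\gamma^0(c_F\psi)\;c_B\Phi_B .
$$
A chemical potential in the Hamiltonian only multiplies the Dirac propagator by $e^{i\mu(t-t')}$, so we omit it.

The $2\times2$ thermal propagator is determined by
$$
G^>_{\alpha\beta}(t,x;t',y)=\langle\Phi_\alpha(t,x)\Phi^\dagger_\beta(t',y)\rangle,\qquad
G^<_{\alpha\beta}(t,x;t',y)=\langle\Phi^\dagger_\beta(t',y)\Phi_\alpha(t,x)\rangle .
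$$
We regard these as kernels of operators $G^\gtrless(t,t')$. For any pair $A^\gtrless$ we put $A^\rho=A^>+A^<$ for the Dirac field and $A^\rho=A^>-A^<$ for the scalar field. We call the pair Hermitian if $A^\gtrless(t,t')^\dagger=A^\gtrless(t',t)$. The propagator is Hermitian, and $G^\rho(t,t)=\kappa$.

### 2.2. The Bogoliubov parameter

In the Bogoliubov matrix of Ref. 3 we replace the number $n$ by a Hermitian operator on the one-particle space. For orthonormal modes $a_j$ of $\psi$ this gives
$$
a_k=\xi_k-i\,n_{kl}\tilde\xi^\dagger_l,\qquad a_j^\dagger=i\tilde\xi_j+\xi_l^\dagger(1-n)_{lj}.
$$
The Heisenberg operators $\xi^\dagger$ and $\tilde\xi^\dagger$ annihilate the bra vacuum. As in §6.1 of Ref. 3, it follows that
$$
\langle a_j^\dagger a_k\rangle=n_{kj}+i\langle\tilde\xi_j\xi_k\rangle .
$$
The scalar field obeys the same identity without the factor $i$. The self-consistency condition $\langle\tilde\xi_j(t)\xi_k(t)\rangle=0$ is therefore equivalent to
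$$
n_F(t)=G_F^<(t,t),\qquad n_B(t)=P_+G_B^<(t,t)P_+ .\tag{1}
$$
The thermal counter term is added and subtracted in the hat-Hamiltonian, so it does not affect the full propagator. Solving the condition thus amounts to finding $G$.

### 2.3. The Schwinger–Dyson equation

We take the two one-loop diagrams of Ref. 3, with full propagators on the internal lines. Put $S=c_FG_Fc_F^\dagger$ and $D=c_BG_Bc_B^\dagger$. With $1=(t,x)$ and $2=(s,y)$, the self-energies are
$$
\Sigma_F^\gtrless=c_F^\dagger\big[\gamma^0S^\gtrless(1,2)\gamma^0D^\gtrless(1,2)\big]c_F,\qquad
\Sigma_B^\gtrless=c_B^\dagger\big[\mathrm{tr}\,\gamma^0S^\gtrless(1,2)\gamma^0S^\lessgtr(2,1)\big]c_B ,\tag{2}
$$
where a bracket denotes the operator with the given kernel. For pairs $\Lambda$ and $A$ define
$$
(L_\Lambda A)^\gtrless(t,t')=(\partial_t+ih)A^\gtrless(t,t')
+\varepsilon\kappa\Big[\int_0^t\!ds\,\Lambda^\rho(t,s)A^\gtrless(s,t')-\int_0^{t'}\!\!ds\,\Lambda^\gtrless(t,s)A^\rho(s,t')\Big].
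$$
The Schwinger–Dyson equation, in the form of Kadanoff and Baym, is
$$
L_{\Sigma[G]}\,G=0,\qquad G\ \text{Hermitian},\qquad G^\rho(0,0)=\kappa .\tag{3}
$$
It retains the full memory, and no expansion in gradients has been made.

### 2.4. Inhomogeneous states

We consider states that vary on the scale of the mean free path and are periodic in $X=\varepsilon x\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. All operators then have the form
$$
A=\sum_{l\in\mathbb Z^3}e^{i\varepsilon l\cdot x}A_l(-i\nabla).
$$
We identify a function $A(X,k)=\sum_le^{il\cdot X}A_l(k)$ with this operator. We use the norms
$$
\|A\|_q=\sum_l\|A_l\|_{L^q},\qquad \|A\|_*=\sum_l\sup_x\Big|\int_ke^{ik\cdot x}A_l(k)\Big| ,
$$
with the Frobenius norm on matrices. In particular, $\|A\|_2$ bounds the $L^2$ norm of $A(X,\cdot)$ at every $X$. Norms are summed over any omitted labels $F,B,\gtrless$.

Let $A\circ B$ be the pointwise product of two kernels and let $A^t(x,y)=A(y,x)$. Then
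$$
(AB)_l(k)=\sum_jA_{l-j}(k+\varepsilon j)B_j(k),\qquad (A\circ B)_l(p)=\sum_j\int_kA_j(k)B_{l-j}(p-k),\tag{4}
$$
and $(A^t)_l(k)=A_l(-k-\varepsilon l)$. All the norms are invariant under $A\mapsto A^t$ and $A\mapsto A^\dagger$. Hölder's inequality and Plancherel's theorem give
$$
\|AB\|_q\le\|A\|_{q_1}\|B\|_{q_2},\qquad \|A\circ B\|_2\le\|A\|_2\|B\|_*,\qquad \|A\circ B\|_\infty\le\|A\|_2\|B\|_2 ,\tag{5}
$$
where $1/q=1/q_1+1/q_2$. Because of the cutoff, $\|cAc^\dagger\|_*\le C\|A\|_2$ and $\|cAc^\dagger\|_2\le C\|A\|_\infty$.

## 3. Boltzmann Equation for the Scalar and the Dirac Fields

### 3.1. The kinetic equation

Let $\tau=\varepsilon t$. The unknowns are the scalar density $n(\tau,X,k)$ and the spin density matrices $f_\sigma=P_\sigma f_\sigma P_\sigma$. The matrix $f_-(k)$ describes holes in the Dirac sea, that is, anti-particles of momentum $-k$. We call them admissible if $n\ge0$ and $0\le f_\sigma\le P_\sigma$. Define block-diagonal matrices $W^\gtrless=\sum_\sigma W_\sigma^\gtrless$ by
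$$
W^<_{F,+}=f_+,\quad W^>_{F,-}=f_-,\quad W^<_{B,+}(k)=n(k),\quad W^>_{B,-}(k)=n(-k),\quad W^\rho_\sigma=\kappa P_\sigma .
$$
The scalar blocks are treated as numbers.

At fixed $(\tau,X)$, insert the free propagators $e^{-ihu}W^\gtrless$ into (2), and call the result $\Sigma^\gtrless(u)$. The on-shell self-energy $K^\gtrless_\sigma=\int_0^\infty du\,e^{i\sigma\omega u}P_\sigma\Sigma^\gtrless(u)P_\sigma$ is
$$
\begin{aligned}
K^\gtrless_{F,\sigma}(p)&=\sum_{\sigma_1,\sigma_2}\int_k\frac{w(p,k)}{2\omega_B(p-k)}\,P_\sigma(p)\gamma^0W^\gtrless_{F,\sigma_1}(k)\gamma^0P_\sigma(p)\,W^\gtrless_{B,\sigma_2}(p-k)\,\frac{i}{\Omega+i0},\\
K^\gtrless_{B,\sigma}(p)&=\sum_{\sigma_1,\sigma_2}\int_k\frac{w(p,k)}{2\omega_B(p)}\,\mathrm{tr}\big[\gamma^0W^\gtrless_{F,\sigma_1}(k)\gamma^0W^\lessgtr_{F,-\sigma_2}(k-p)\big]\frac{i}{\Omega+i0}.
\end{aligned}\tag{6}
$$
Here $w(p,k)=\chi(p)^2\chi(k)^2\chi(p-k)^2$ and
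$$
\Omega=\sigma\omega_0(p)-\sigma_1\omega_1(k)-\sigma_2\omega_2(p-k),\tag{7}
$$
where $\omega_0$ belongs to the external line and $\omega_1,\omega_2$ to the internal lines. With $v=\nabla\omega$, the Boltzmann equation is
$$
(\partial_\tau+\sigma v\cdot\nabla_X)W_\sigma^\gtrless=-\kappa K_\sigma^\rho W_\sigma^\gtrless-W_\sigma^\gtrless K_\sigma^{\rho\dagger}\kappa+\kappa\big(K_\sigma^\gtrless+K_\sigma^{\gtrless\dagger}\big)\kappa .\tag{8}
$$

To make it explicit, we use $i/(\Omega+i0)=\pi\delta(\Omega)+i\,\mathrm{p.v.}\,\Omega^{-1}$. Energy conservation allows only the decay of a scalar into a pair and its inverse. Put
$$
\nu(p,k)=\frac{\pi w(p,k)}{\omega_B(p-k)}\,\delta\big(\omega_B(p-k)-\omega_F(p)-\omega_F(k)\big),\qquad \bar f_\sigma=P_\sigma-f_\sigma ,
$$
and $M_\sigma[A]=P_\sigma(p)\gamma^0A\gamma^0P_\sigma(p)$. Then (8) is equivalent to
$$
\begin{aligned}
(\partial_\tau+\sigma v_F\cdot\nabla_X)f_\sigma&=-i[\Delta_\sigma,f_\sigma]+\tfrac12\{\bar f_\sigma,\Gamma^{in}_\sigma\}-\tfrac12\{f_\sigma,\Gamma_\sigma^{out}\},\\
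(\partial_\tau+v_B\cdot\nabla_X)n(p)&=\int_k\nu(k,k-p)\Big\{(1+n(p))\,\mathrm{tr}[f_+(k)\gamma^0f_-(k-p)\gamma^0]\\
&\hspace{3.2cm}-n(p)\,\mathrm{tr}[\bar f_+(k)\gamma^0\bar f_-(k-p)\gamma^0]\Big\},
\end{aligned}\tag{9}
$$
where
$$
\begin{aligned}
\Gamma_\sigma^{in}(p)&=\int_k\nu(p,k)\,n(\sigma(p-k))\,M_\sigma[\bar f_{-\sigma}(k)],\\
\Gamma_\sigma^{out}(p)&=\int_k\nu(p,k)\,\{1+n(\sigma(p-k))\}\,M_\sigma[f_{-\sigma}(k)],\\
\Delta_\sigma(p)&=\sum_{\sigma_1}\mathrm{p.v.}\!\int_k\frac{\sigma_1\,w(p,k)\,M_\sigma[f_{\sigma_1}(k)]}{\omega_B(p-k)^2-(\sigma\omega_F(p)-\sigma_1\omega_F(k))^2}.
\end{aligned}
$$
The two scalar blocks of (8) give the same equation after $p\to-p$. For $\Delta_\sigma$ we used
$$
W_{F,\sigma_1}^>W_{B,\sigma_2}^>+W_{F,\sigma_1}^<W_{B,\sigma_2}^<=P_{\sigma_1}W^>_{B,\sigma_2}-\sigma_2W^<_{F,\sigma_1}.
$$
The matrices $M_\sigma[P_{\sigma_1}(k)]$ are multiples of $P_\sigma(p)$ and drop out of the commutator.

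For the same reason, spin-independent distributions stay spin independent. If they are also homogeneous, (9) reduces to the equations in §7 of Ref. 3, with the cutoff inserted and the time integral of the cosine replaced by $\pi\delta(\Omega)$. For polarized states the commutator describes spin precession. It has the same order as the collision term, and it remains when $m_B<2m_F$, where $\nu=0$.

**Theorem 1.** *Let the initial data be admissible, smooth in $X\in\mathbb T^3$ and of Schwartz class in $k$. Then (9) has a unique solution with these properties for all $\tau\ge0$. The functions $K_\sigma^\gtrless$ are smooth in $(\tau,X,p)$.*

The proof is given in Appendix B.

### 3.2. The quasi-particle propagator

On the block $\sigma$, write $F^\sharp(\tau,X,k)=F(\tau,X+\sigma v\tau,k)$. Let $U_\sigma$ solve
$$
\partial_\tau U_\sigma(\tau,\tau')=-\kappa K_\sigma^{\rho\sharp}(\tau)\,U_\sigma(\tau,\tau'),\qquad U_\sigma(\tau',\tau')=1.
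$$
This corresponds to the complex energy $\sigma\omega-i\varepsilon\kappa K^\rho_\sigma$, which depends on time, position and spin. Following the generalized Kadanoff–Baym ansatz [10], we set
$$
\mathcal G_\sigma^\gtrless(\tau,\tau')=\begin{cases}U_\sigma(\tau,\tau')W_\sigma^{\gtrless\sharp}(\tau'),&\tau\ge\tau',\\ W_\sigma^{\gtrless\sharp}(\tau)U_\sigma(\tau',\tau)^\dagger,&\tau\le\tau'.\end{cases}
$$
For $\tau<\tau'$ we have $\mathcal G_\sigma^\rho=\kappa P_\sigma U_\sigma(\tau',\tau)^\dagger$ and $\partial_\tau U_\sigma(\tau',\tau)=U_\sigma(\tau',\tau)\kappa K_\sigma^{\rho\sharp}(\tau)$. Together with (8), this gives
$$
\partial_\tau\mathcal G_\sigma^\gtrless=-\kappa K_\sigma^{\rho\sharp}\mathcal G_\sigma^\gtrless+\theta(\tau'-\tau)\,\kappa\big(K_\sigma^\gtrless+K_\sigma^{\gtrless\dagger}\big)^\sharp\mathcal G_\sigma^\rho .\tag{10}
$$
The quasi-particle propagator $\bar G$ is defined by its coefficients,
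$$
\bar G^\gtrless_l(t,t';k)=\sum_\sigma e^{-i\sigma\omega(k+\varepsilon l)t}P_\sigma(k+\varepsilon l)\,\mathcal G^\gtrless_{\sigma,l}\big(\varepsilon t,\varepsilon t';k+\tfrac{\varepsilon l}2\big)\,P_\sigma(k)\,e^{i\sigma\omega(k)t'}.\tag{11}
$$
It is Hermitian, and $\bar G^\rho(t,t)=\kappa$. Taylor's formula gives $\|\bar G^\gtrless(t,t)-W^\gtrless(\varepsilon t)\|_2\le C\varepsilon$ for bounded $\varepsilon t$.

We assume that the initial propagator has coefficients continuous in $k$ and satisfies
$$
\|G^<(0,0)\|_\infty\le C,\qquad \|G^<(0,0)-W^<(0)\|_2\le C\varepsilon .\tag{12}
$$
Gaussian states with this property exist for all the data of Theorem 1 (Appendix C).

**Theorem 2.** *Let $W$ be a solution from Theorem 1 and assume (12). For every $T>0$ there are $g_T>0$ and $C_T$ such that, for $0<g<g_T$, Eq. (3) has a unique solution on $[0,T/g^2]^2$, and*
$$
\sup_{0\le t,t'\le T/g^2}\|G^\gtrless(t,t')-\bar G^\gtrless(t,t')\|_2\le C_T\,g^2 .\tag{13}
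$$
*In particular, the self-consistent Bogoliubov parameters (1) satisfy*
$$
\big\|n_F(t)-(P_-+f_+-f_-)(g^2t)\big\|_2+\big\|n_B(t)-n(g^2t)\big\|_2\le C_T\,g^2
$$
*for $0\le t\le T/g^2$. The order $g^2$ cannot be improved.*

## 4. Memory Integrals of the Quasi-Particle Propagator

Constants in §4 and §5 may depend on $T$, the masses, the cutoff and the data, but not on $\varepsilon\le1$.

### 4.1. A norm for the time dependence

We use a bounded variation norm adapted to the free motion, a device known from dispersive equations [21]. On an interval $I$ let
$$
\|A\|_{V_q(I)}=\inf\Big\{\sum_\sigma\big(\sup_I\|r_\sigma\|_q+\mathrm{Var}_I\,r_\sigma\big):\ A(t)=\sum_\sigma e^{-i\sigma\omega t}r_\sigma(t)\Big\},
$$
where the variation is measured in $\|\cdot\|_q$. We do not require $r_\sigma=P_\sigma r_\sigma$. This norm dominates $\sup_I\|A\|_q$ and has three further properties.

First, for a source $F$ we have
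$$
[F]_q:=\sup_{t_0,t'\in I}\Big\|\int_{t_0}^te^{-ih(t-s)}F(s,t')\,ds\Big\|_{V_q(I)}\le C\sup_{t'\in I}\int_I\|F(t,t')\|_q\,dt .\tag{14}
$$

Second, suppose that for all times in $I$ and both signs
$$
\Big\|\int_{s_1}^{s_2}\Lambda^\gtrless(t,s)\,e^{\pm i\omega s}ds\Big\|_\infty\le M_0 .\tag{15}
$$
A Stieltjes integration by parts then gives, for any subinterval $I'$,
$$
\Big\|\int_{I'}\Lambda^\gtrless(t,s)A(s)\,ds\Big\|_q\le CM_0\|A\|_{V_q(I')} .\tag{16}
$$

Third,
$$
\int_I\|cA(s)c^\dagger\|_*^2\,ds\le C\|A\|^2_{V_2(I)} .\tag{17}
$$
For constant $r_\sigma$ this is (A.2), summed over $l$ by Minkowski's inequality. For step functions we sum over the jumps. A function of bounded variation is a uniform limit of step functions of no larger variation, so (17) follows.

### 4.2. The residual

**Lemma 1.** *Let $\bar\Sigma=\Sigma[\bar G]$ and $R=L_{\bar\Sigma}\bar G$. On $I=[0,T/\varepsilon]$,*
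$$
\|\bar G(t,s)\|_\infty\le C,\qquad \|c\,\bar G(t,s)\,c^\dagger\|_*\le C\langle t-s\rangle^{-3/2}.\tag{18}
$$
*Moreover, $\bar\Sigma$ satisfies (15) with $M_0=C$, and $[R]_2\le C\varepsilon$.*

*Proof.* Consider functions of the slow times $\varepsilon t,\varepsilon s,\varepsilon t'$, the momenta, $\varepsilon\in[0,1]$ and some Fourier indices. We call such a function a slow amplitude if it is smooth up to the boundary for each ordering of the times, and if every derivative decreases faster than any power of the indices, uniformly in the other variables.

A shift of a momentum by $\varepsilon l$, where $l$ is one of the indices, preserves this class. So does multiplication by
$$
e^{\pm i[\omega(k+\varepsilon l)-\omega(k)]t}=\exp\Big(\pm i\tau\int_0^1l\cdot v(k+\vartheta\varepsilon l)\,d\vartheta\Big),\tag{19}
$$
because derivatives cost only powers of $l$. Hence
$$
\bar G_l(t,s;k)=\sum_\sigma e^{-i\sigma\omega(k)(t-s)}a_{\sigma,l}(\varepsilon t,\varepsilon s,k;\varepsilon)
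$$
with slow amplitudes $a_\sigma$. At $\varepsilon=0$ they are the Fourier coefficients of $\mathcal G_\sigma(\tau,\tau';X-\sigma v\tau,k)$, which equals $W_\sigma(\tau,X,k)$ for $\tau'=\tau$. Now (A.1) gives (18).

Insert this form in the two memory integrals of $R$, use (4), and split the $s$ integration at $t$ and $t'$. By (19), the shifts in all phases can be absorbed in the amplitudes. Every term becomes
$$
e^{-i\sigma\omega(p)(t-t')}\int_{s_1}^{s_2}ds\int_ke^{i\Omega(t-s)}F ,\tag{20}
$$
with $\Omega$ as in (7) and a slow amplitude $F$. The terms in which an index exceeds $1/\varepsilon$ sum to $O(\varepsilon^j)$ for every $j$. In all other terms the momenta lie in a fixed compact set, and (A.5) applies. The integrals in (15) have the same form, so (A.5) also proves that bound.

By (A.5), the integral (20) equals its boundary terms up to $O(\varepsilon)$. The terms at $s=0$ and $s=t'$ have $L^2$ norms $O(\langle t\rangle^{-3/2})$ and $O(\langle t-t'\rangle^{-3/2})$. In the terms at $s=t$ we set $\varepsilon=0$ in the amplitude, at fixed slow times, with an error $O(\varepsilon)$. We do the same in $(\partial_t+ih)\bar G$, which is (11) with $\mathcal G$ replaced by $\varepsilon\partial_\tau\mathcal G$. Thus, for $t\neq t'$,
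$$
R_l(t,t';p)=\varepsilon\sum_\sigma e^{-i\sigma\omega(p)(t-t')}Z_{\sigma,l}(\tau,\tau',p)+R_l'(t,t';p),
$$
where $Z_\sigma$ is a slow amplitude supported in $p\in\operatorname{supp}\chi$, and
$$
\|R'(t,t')\|_2\le C\varepsilon\big(\varepsilon+\langle t\rangle^{-3/2}+\langle t-t'\rangle^{-3/2}\big).\tag{21}
$$
By (14), $[R']_2\le C\varepsilon$.

We next compute $P_\sigma Z_\sigma$. The first memory integral ends at $s=t$. It gives the factor $i/(\Omega+i0)$, and hence $K^\rho_\sigma$. The second contains $s=t$ only if $t<t'$. Its two sides then give $i/(\Omega+i0)$ and $-i/(\Omega-i0)$, and hence $K^\gtrless_\sigma+K_\sigma^{\gtrless\dagger}$. Therefore $P_\sigma Z_\sigma$ is the difference of the two sides of (10), evaluated at $X-\sigma v\tau$, and it vanishes.

We may thus multiply $Z_{\sigma,l}$ from the left by $P_{-\sigma}(p+\varepsilon l)$, with an error covered by (21). For fixed $t'$, and by (19), the rest of $R$ is an operator
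$$
\varepsilon\sum_\sigma e^{-i\sigma\omega t}P_{-\sigma}Y_\sigma(t),\qquad \|Y_\sigma\|_2\le C,\quad\|\partial_tY_\sigma\|_2\le C\varepsilon ,
$$
where $Y_\sigma$ may jump at $t=t'$. Its contribution to the integral in (14) is
$$
\varepsilon\sum_\sigma e^{i\sigma\omega t}\int_{t_0}^te^{-2i\sigma\omega s}P_{-\sigma}Y_\sigma(s)\,ds .
$$
Since $\omega$ is bounded below, we can integrate by parts. The term at $s=t$ is $e^{-i\sigma\omega t}$ times a function whose size and variation are $O(\varepsilon)$. The other terms are $e^{i\sigma\omega t}$ times such functions. Hence $[R]_2\le C\varepsilon$. ∎

## 5. Stability of the Schwinger–Dyson Equation

### 5.1. The linear equation

**Lemma 2.** *Let $I=[0,t_1]$ with $t_1\le T/\varepsilon$, and let $\Lambda$ satisfy (15). If $A$ is Hermitian and $L_\Lambda A=F$, then for $q=2,\infty$*
$$
\sup_{t'\in I}\|A^\gtrless(\cdot,t')\|_{V_q(I)}\le C(M_0,T)\,\mathcal E,\qquad
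\mathcal E=\|A^\gtrless(0,0)\|_q+\sup_{t\in I}\|A^\rho(t,t)\|_q+[F]_q .
$$

*Proof.* The combination $A^\rho$ obeys the closed equation
$$
(\partial_t+ih)A^\rho(t,t')+\varepsilon\kappa\int_{t'}^t\Lambda^\rho(t,s)A^\rho(s,t')\,ds=F^\rho(t,t').
$$
Let $y(t)$ be the $V_q$ norm of $A^\rho(\cdot,t')$ on the interval between $t'$ and $t$. By (14) and (16),
$$
y(t)\le C\mathcal E+CM_0\,\varepsilon\Big|\int_{t'}^ty(s)\,ds\Big| .
$$
Gronwall's inequality gives $y\le C\mathcal E$ on both sides of $t'$.

By (16), the second memory integral in $L_\Lambda A$ is now bounded by $C\mathcal E$. The same argument, started from $t=0$, gives
$$
\|A^\gtrless(\cdot,t')\|_{V_q(I)}\le C\big(\|A^\gtrless(0,t')\|_q+\mathcal E\big).
$$
We use this first for $t'=0$. Since $A^\gtrless(0,t')=A^\gtrless(t',0)^\dagger$, that case bounds the right-hand side for every $t'$. ∎

### 5.2. Proof of Theorem 2

By Appendix C, the solution exists and is unique as long as $\|G\|_\infty$ stays bounded. Put $\delta G=G-\bar G$ and $\delta\Sigma=\Sigma[G]-\bar\Sigma$, and define
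$$
m(t_1)=\sup_{t,s\le t_1}\|\delta G(t,s)\|_2,\qquad d(t_1)=\sup_{t'\le t_1}\|\delta G(\cdot,t')\|_{V_2([0,t_1])},\qquad z(t,s)=\|c\,\delta G(t,s)\,c^\dagger\|_* .
$$
In the interaction picture $\delta G$ has locally bounded time derivatives in $\|\cdot\|_2$. Hence $m$ is continuous and $m\le d<\infty$. By (17) and Hermiticity, $\int_0^{t_1}z(t,s)^2ds\le Cd(t_1)^2$.

Suppose that $t_1\le T/\varepsilon$ and
$$
m(t_1)\le M\varepsilon\le1 ,\tag{22}
$$
where $M$ is chosen below. From now on $C$ and $C_0$ are independent of $M$, while $C_M$ may depend on it. We write $d=d(t_1)$.

The self-energy is bilinear in $cGc^\dagger$. By (5) and (18),
$$
\|\delta\Sigma(t,s)\|_2\le C\langle t-s\rangle^{-3/2}\,m(\max(t,s))+CM\varepsilon\,z(t,s),\tag{23}
$$
$$
\|\delta\Sigma(t,s)\|_\infty\le CM\varepsilon .\tag{24}
$$
Lemma 1 and (24) show that $\Sigma[G]$ satisfies (15) with $M_0=C(1+M)$. Lemma 2, with $q=\infty$, $A=G$ and $F=0$, then gives
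$$
\|G(t,s)\|_\infty+\|\delta G(t,s)\|_\infty\le C_M .\tag{25}
$$

The difference satisfies $\delta G^\rho(t,t)=0$ and
$$
(L_{\bar\Sigma}\,\delta G)^\gtrless=-R^\gtrless-\varepsilon\kappa\Big[\int_0^t\delta\Sigma^\rho(\bar G+\delta G)^\gtrless ds-\int_0^{t'}\delta\Sigma^\gtrless(\bar G+\delta G)^\rho ds\Big].
$$
To use (14), we integrate the norm of each product over $t,s\in[0,t_1]$.

For $\delta\Sigma\,\bar G$ we use (23). The kernel $\langle t-s\rangle^{-3/2}$ is integrable, and $\int z\,ds\le C\varepsilon^{-1/2}d$ by the Cauchy–Schwarz inequality. Hence
$$
\varepsilon\iint\|\delta\Sigma(t,s)\bar G(s,t')\|_2\,ds\,dt\le C\varepsilon\int_0^{t_1}m(s)\,ds+CM\varepsilon^{1/2}d .\tag{26}
$$

For $\delta\Sigma\,\delta G$ we put both factors in $\|\cdot\|_4$ and use $\|A\|_4^2\le\|A\|_2\|A\|_\infty$. By (22)–(25),
$$
\|\delta\Sigma\,\delta G\|_2\le\big(\|\delta\Sigma\|_2\|\delta\Sigma\|_\infty\|\delta G\|_2\|\delta G\|_\infty\big)^{1/2}\le C_M\,\varepsilon^{3/2}\big(\langle t-s\rangle^{-3/4}+z(t,s)^{1/2}\big).
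$$
The $s$ integrals of the last two terms are at most $C\varepsilon^{-1/4}$ and $C\varepsilon^{-3/4}d^{1/2}$. Therefore
$$
\varepsilon\iint\|\delta\Sigma\,\delta G\|_2\,ds\,dt\le C_M\big(\varepsilon^{5/4}+\varepsilon^{3/4}d^{1/2}\big)\le C_M\,\varepsilon^{1/4}(\varepsilon+d).\tag{27}
$$

We now apply Lemma 2 with $q=2$ and $\Lambda=\bar\Sigma$. With (12), Lemma 1, (26) and (27), it gives
$$
d\le C_0\varepsilon+C_0\varepsilon\int_0^{t_1}m(s)\,ds+C_M\,\varepsilon^{1/4}(\varepsilon+d).
$$
If $C_M\varepsilon^{1/4}\le1/2$, it follows that
$$
m(t_1)\le(2C_0+1)\varepsilon+2C_0\varepsilon\int_0^{t_1}m(s)\,ds .
$$
The same holds at every earlier time, so $m(t_1)\le(2C_0+1)e^{2C_0T}\varepsilon$.

We take $C_0$ large enough that $m(0)\le C_0\varepsilon$, choose $M=2(2C_0+1)e^{2C_0T}$, and then take $\varepsilon$ small. Assumption (22) then implies $m(t_1)\le M\varepsilon/2$. By continuity and (25), the solution and the bound extend to $t_1=T/\varepsilon$. This proves (13).

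To see that the order is optimal, start from the free vacuum. The solution of (9) is $f_\pm=n=0$. At a fixed $t>0$, formula (C.1) gives
$$
n_B(t;p)=\varepsilon\int_k\frac{w(p,k)}{2\omega_B(p)}\,\mathrm{tr}[\gamma^0P_-(k)\gamma^0P_+(k-p)]\,\frac{4\sin^2(\Omega t/2)}{\Omega^2}+O(\varepsilon^2),
$$
with $\Omega=\omega_B(p)+\omega_F(k)+\omega_F(k-p)$. The integral is positive for almost all small $p$, so $\|n_B(t)\|_2$ is of order $\varepsilon$. ∎

## 6. Derivation from a Hamiltonian with Many Flavors

We now give a Hamiltonian for which (3) becomes exact. The flavors are coupled on a tree, as in the cavity method of dynamical mean-field theory [22].

A vertex $e=(i,j,a)$ joins two different Dirac flavors $i,j$ and a scalar flavor $a$. We start from one vertex, whose flavors form generation $0$. To every flavor of generation $r<N$ we attach new vertices, until it belongs to $2N$ vertices if it is a Dirac flavor and to $N$ vertices if it is a scalar flavor. The other two flavors of each new vertex are new and belong to generation $r+1$.

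We use a periodic box of side $2\pi L/\varepsilon$, $L\in\mathbb N$. We keep the finitely many modes in a fixed ball containing $\operatorname{supp}\chi$, since the other modes are free. With $\psi_i=c_F\Phi_i$ and $\phi_a=c_B\Phi_a$, the Hamiltonian is
$$
H=H_{free}+\sum_eg_eH_e,\qquad H_e=\int d^3x\,(\psi_i^\dagger\gamma^0\psi_j+\psi_j^\dagger\gamma^0\psi_i)\,\phi_a,\qquad g_e=\frac g{\sqrt{2N}} .\tag{28}
$$
The interaction is linear in the scalar fields with bounded coefficients, so $H$ is self-adjoint on the domain of $H_{free}$. Initially the flavors are independent. Each is in the Gaussian state of Appendix C, with matrix elements $\langle k+\varepsilon l|G^\gtrless(0,0)|k\rangle=G^\gtrless_l(0,0;k)$.

**Theorem 3.** *Fix $T$ and $g<g_T$. Let $G^{N,L}$ be the exact propagator under (28) of a flavor of generation $0$, and let $G$ be the solution in Theorem 2. Then*
$$
\lim_{L\to\infty}\ \limsup_{N\to\infty}\ \sup_{t,t'\le T/g^2}\ \sum_l\max_k\big|G_l^{N,L}(t,t';k)-G_l(t,t';k)\big|=0,
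$$
*where $k$ and $k+\varepsilon l$ run over the retained modes.*

Theorems 2 and 3 derive (9) from unitary dynamics in the successive limits $N\to\infty$, $L\to\infty$, $g\to0$. In the proof, constants may depend on $g$, $T$ and $L$, but not on $N$.

### 6.1. Bounds on correlation functions

We first show that correlation functions of one scalar flavor $a$ and any Dirac flavors are bounded uniformly in $N$, for any couplings with $|g_e|\le g/\sqrt{2N}$. The argument adapts the counting method of Pickl [23].

Represent the initial state by its thermal vacuum, a product vector in the doubled Fock space. If we remove the vertices containing $a$, the other flavors fall into at most $N$ independent branches, one for each removed vertex $e$. Each branch consists of the two subtrees starting at $i$ and $j$. Let $\theta_e$ be its thermal vacuum, which has a definite fermion parity. Put
$$
q_e=1-|\theta_e\rangle\langle\theta_e|,\qquad \mathcal N=\sum_{e\ni a}q_e,\qquad Q=1+N_a+\mathcal N,
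$$
where $N_a$ counts the non-tilde quanta of $a$.

In the interaction picture with respect to the decoupled system, the interaction $V(t)$ is a finite sum of terms $b_k\sum_eg_ey_e(t)$ and their adjoints. Each $y_e(t)$ is a uniformly bounded even operator on the branch $e$. It transfers charge between the two subtrees, whose charges are separately conserved. Hence $\langle\theta_e|y_e(t)|\theta_e\rangle=0$, which means
$$
y_e=y_eq_e+q_ey_e(1-q_e).
$$
Since $\sum_eg_e^2\le g^2$, the Cauchy–Schwarz inequality gives
$$
\Big\|\sum_eg_ey_eq_e\Psi\Big\|\le C\Big(\sum_e\|q_e\Psi\|^2\Big)^{1/2}=C\|\mathcal N^{1/2}\Psi\| .
$$
The sum of the second terms raises $\mathcal N$ by one, and its adjoint has the form just estimated. It is therefore bounded by $C(\mathcal N+1)^{1/2}$.

Thus $\|V(t)\Psi\|\le C\|Q\Psi\|$, and $V(t)$ changes $Q$ by at most two. Decomposing $\Psi$ into eigenvectors of $Q$ gives
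$$
|\langle\Psi,[V(t),Q^{2r}]\Psi\rangle|\le C_r\langle\Psi,Q^{2r}\Psi\rangle .
$$
By Gronwall's inequality, the evolution operator satisfies $\|Q^ru(t,s)Q^{-r}\|\le e^{C_r|t-s|}$. The differentiation is justified on vectors with finitely many quanta, where the Dyson series converges for each fixed $N$.

A Dirac mode operator is bounded, a mode of $a$ is bounded by $Q^{1/2}$, and each changes $Q$ by at most one. The initial vector has $\mathcal N=0$ and finite moments of $N_a$. Moving powers of $Q$ through a product of Heisenberg fields now proves the claim.

### 6.2. Expansion in one coupling

The field equation of a flavor is
$$
(\partial_t+ih)\Phi=-i\kappa c^\dagger\sum_eg_eJ_e ,
$$
where the sum runs over its vertices. Here $J_e=\gamma^0\psi_j\phi_a$ for the flavor $i$, and $J_e=\psi_i^\dagger\gamma^0\psi_j+\psi_j^\dagger\gamma^0\psi_i$ for the flavor $a$.

We expand $\langle J_e(t)\Phi^\dagger(t')\rangle$ in the single coupling $g_e$, keeping all others fixed. The derivative of a Heisenberg operator is
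$$
\partial_{g_e}O(t)=-i\int_0^t[O(t),H_e(s)]\,ds .
$$
By §6.1 the second derivative of the expectation value is bounded.

At $g_e=0$ the flavors $i,j,a$ belong to three independent systems. The expectation value vanishes there by charge conservation. In its first derivative we differentiate $J_e(t)$ and $\Phi^\dagger(t')$ in turn and factorize the expectations. The result is
$$
\partial_{g_e}\,c^\dagger\langle J_e(t)\Phi^\dagger(t')\rangle\Big|_{g_e=0}=-i\int_0^t\Sigma_e^\rho(t,s)G^>(s,t')\,ds+i\int_0^{t'}\Sigma_e^>(t,s)G^\rho(s,t')\,ds .
$$
Here $\Sigma_e^>(t,s)=c^\dagger\langle J_e(t)J_e^\dagger(s)\rangle c$, and $\Sigma_e^<$ has the opposite order of the currents. The same formula holds for $\langle\Phi^\dagger(t')J_e(t)\rangle$ with $>$ replaced by $<$.

By independence, $\Sigma_e$ is exactly the product (2) of the propagators of the other two flavors. For a scalar flavor there are two such products, related by $i\leftrightarrow j$. Restoring $g_e$ in these propagators changes them by $O(N^{-1/2})$.

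For a flavor of generation less than $N$, the sum $\sum_eg_e^2$ equals $\varepsilon$ in the Dirac case and $\varepsilon/2$ in the scalar case. Also $\sum_e|g_e|^3=O(N^{-1/2})$. Its propagator therefore satisfies (3) up to $O(N^{-1/2})$, with the self-energy (2) averaged over its neighbors.

### 6.3. The limits

Let $G^L$ solve (3) in the box. The restriction of $G$ to the retained modes solves the same equation, up to the errors of finitely many Riemann sums of continuous functions. These errors vanish as $L\to\infty$. The inequalities (5) also hold in the box, so the constant in the comparison estimate (C.2) is independent of $L$. Hence, for large $L$, the solution $G^L$ exists up to $T/\varepsilon$, and it converges to $G$.

Fix such an $L$. Let $m_r(t)$ be the largest deviation from $G^L$ on $[0,t]^2$ among flavors of generation at most $r$. By §6.1, $m_N\le C$. By §6.2 and (C.2),
$$
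m_r(t)\le CN^{-1/2}+C\int_0^tm_{r+1}(s)\,ds\qquad(r<N).
$$
Iteration gives $m_0(t)\le Ce^{Ct}N^{-1/2}+C(Ct)^N/N!$, which tends to zero. This proves Theorem 3. ∎

## 7. Boltzmann Equation for the Complex Scalar Field

For the interaction $\frac\lambda4(\phi^\dagger\phi)^2$ with mass $m>0$, put $\varepsilon=\lambda^2$ and $\Phi=(a,b^\dagger)^T$, with $\kappa,h,c$ as for the neutral scalar. The two-loop diagram of Ref. 3 gives
$$
\Sigma^\gtrless=\tfrac12\,c^\dagger\big[D^\gtrless(1,2)^2D^\lessgtr(2,1)\big]c .\tag{29}
$$
We keep only this diagram, so the tadpole is omitted. Let $W_+^<(k)=n_+(k)$, $W_-^>(k)=n_-(-k)$ and $W_\sigma^\rho=\sigma$. With $K$ computed from (29), Eq. (8) becomes
$$
(\partial_\tau+\sigma v\cdot\nabla_X)W_\sigma^<(p)=\sigma\pi\sum_{\sigma_1,\sigma_2,\sigma_3}\int_{k_1}\int_{k_2}w_4\,\delta(\Omega)\Big[W_\sigma^>(p)W^<_{\sigma_1}(k_1)W^<_{\sigma_2}(k_2)W^>_{\sigma_3}(k_3)-(<\,\leftrightarrow\,>)\Big].\tag{30}
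$$
Here $k_3=k_1+k_2-p$, the weight $w_4$ is the product of $\chi^2/2\omega$ over the four momenta, and
$$
\Omega=\sigma\omega(p)-\sigma_1\omega(k_1)-\sigma_2\omega(k_2)+\sigma_3\omega(k_3).
$$

**Theorem 4.** *For data $n_\pm\ge0$ that are smooth in $X$ and of Schwartz class in $k$, Eq. (30) has a unique smooth solution, which continues as long as $n_\pm$ stay bounded. For every $T$ within its interval of existence, assumption (12) implies (13) for the self-energy (29), with $g$ replaced by a sufficiently small $\lambda$.*

*Proof.* As a function of $(k_1,k_2)$, the phase has exactly one critical point. It is given by $\sigma_ik_i=p/j$ for $i=1,2,3$, where $j=\sigma_1+\sigma_2-\sigma_3$. The Hessian there is
$$
-\begin{pmatrix}\sigma_1-\sigma_3&-\sigma_3\\-\sigma_3&\sigma_2-\sigma_3\end{pmatrix}\otimes\nabla^2\omega(p/j).
$$
The determinant of the first factor is an odd integer, so the critical point is non-degenerate. By stationary phase, $\iint e^{i\Omega u}F=O(\langle u\rangle^{-3})$ uniformly in $p$. Its first and second iterated integrals from infinity are $O(\langle u\rangle^{-2})$ and $O(\langle u\rangle^{-1})$. This gives (A.5).

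The critical value $\sigma\omega(p)-j\omega(p/j)$ vanishes identically if $j=\sigma$, and nowhere otherwise. Near any zero of $\Omega$, a smooth $p$-dependent change of $(k_1,k_2)$ therefore makes $\Omega$ independent of $p$. At a regular point we use $\Omega$ as a coordinate, and at a critical point we use the Morse lemma with parameters. Hence $K$ is smooth when $W$ is smooth, and Lemma 1 holds.

In the same coordinates $\delta(\Omega)$ is a locally finite measure. Interpolation of derivatives then bounds the $C^r$ norm of the collision term by $C_r(1+\|n_\pm\|_{L^\infty})^3(1+\|n_\pm\|_{C^r})$. This proves the first assertion.

Finally, each internal line has a bounded norm $\|\cdot\|_*$ under (22). By (5), the estimates (23) and (24) remain valid with a third line. The proof in §5 applies without further change. ∎

## 8. Conclusion

For the one-loop Schwinger–Dyson equation of the Yukawa model, the self-consistent Bogoliubov parameters follow the Boltzmann equation (9) with an optimal error $O(g^2)$ on every finite interval of kinetic time. The state may be inhomogeneous, polarized and far from equilibrium. The same bound holds for the two-time propagator, whose energy shift and damping depend on time, position and spin. For the many-flavor Hamiltonian (28), no closure assumption is used. The error bound also holds for the two-loop equation of the complex scalar field.

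Some problems remain. The constants depend on the cutoff, and the threshold $m_B=2m_F$ is excluded. For a single flavor, Eq. (3) omits tadpoles and vertex corrections, which we have not estimated. Theorem 3 takes the limit of many flavors before the limit of weak coupling, and we have no analogue of it for the complex scalar field.

## Appendix A. Oscillatory Integrals

The Hessian of $\omega$ is positive definite. For $F\in C_c^\infty(\mathbb R^3)$ this implies the dispersive estimate [24]
$$
\sup_x\Big|\int_ke^{ik\cdot x\pm i\omega(k)u}F(k)\Big|\le C\langle u\rangle^{-3/2}.\tag{A.1}
$$
Here and below, constants depend on the support and on finitely many derivatives of the amplitude. Since the right-hand side is integrable, Young's inequality and the $TT^*$ argument give the Strichartz estimate
$$
\int du\,\sup_x\Big|\int_ke^{ik\cdot x\pm i\omega(k)u}\chi(k)f(k)\Big|^2\le C\|f\|^2_{L^2}.\tag{A.2}
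$$

For $\Omega$ as in (7) and $F\in C_c^\infty(\mathbb R^6)$, we also have
$$
\Big\|\int_ke^{i\Omega u}F(p,k)f(k)\Big\|_{L^2_p}\le C\langle u\rangle^{-3/2}\|f\|_{L^2}.\tag{A.3}
$$
To see this, expand $F$ in an absolutely convergent Fourier series on a large box, with smooth cutoffs in $p$, $k$ and $p-k$. Each term is a convolution with a cutoff of $e^{\mp i\omega_2u}$, placed between two bounded multiplications. Plancherel's theorem and (A.1) bound its norm.

Next we show that
$$
\Omega=0\quad\Longrightarrow\quad\nabla_k\Omega\ne0 .\tag{A.4}
$$
If $\nabla_k\Omega=0$, the two internal lines have the same velocity. Their four-momenta are then $\sigma_1m_1$ and $\sigma_2m_2$ times one unit timelike vector. If also $\Omega=0$, it follows that $m_0=|m_1\pm m_2|$. For the masses $m_F,m_F,m_B$ in any order, this requires $m_B=0$ or $m_B=2m_F$, both of which are excluded.

A fixed partition of unity therefore splits any amplitude into a part on which $\Omega\ne0$ and a part on which $\nabla_k\Omega\ne0$.

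Let $F(\tau,p,k)$ be smooth, with fixed compact support in the momenta. Let $0\le s_1<s_2\le T/\varepsilon$ and $t\notin(s_1,s_2)$. Then, uniformly in $p$,
$$
\int_{s_1}^{s_2}ds\int_ke^{i\Omega(t-s)}F(\varepsilon s)=\Big[\int_ke^{i\Omega(t-s)}\frac{i\,F(\varepsilon s)}{\Omega\pm i0}\Big]_{s=s_1}^{s=s_2}+O(\varepsilon),\tag{A.5}
$$
with the upper sign if $s_2\le t$ and the lower sign if $s_1\ge t$. Each boundary term is bounded, and its $L_p^2$ norm is $O(\langle t-s\rangle^{-3/2})$.

For the proof, take $s\le t$ and put
$$
\Psi_j[F](u)=\int_ke^{i\Omega u}F\,\Big(\frac i{\Omega+i0}\Big)^j,\qquad u\ge0 .
$$
On the part with $\nabla_k\Omega\ne0$, the function $\Psi_0$ decreases faster than any power of $u$. The functions $\Psi_1$ and $\Psi_2$ are its iterated integrals from $u$ to $\infty$, so they do too. On the part with $\Omega\ne0$, the amplitudes $F/\Omega^j$ are smooth. There $\Psi_j$ is bounded, and (A.3) gives its decay in $L^2_p$. With $u=t-s$ and $\tau=\varepsilon s$,
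$$
\Psi_0[F]=\frac d{ds}\big(\Psi_1[F]-\varepsilon\Psi_2[\partial_\tau F]\big)+\varepsilon^2\Psi_2[\partial_\tau^2F].
$$
Integration over $s$ gives (A.5). The case $s\ge t$ is the same, with $\Omega-i0$.

## Appendix B. Global Solution of the Boltzmann Equation

Let $Z=(f_+,f_-,n)$ and $H^r=H^r(\mathbb T^3\times\mathbb R^3)$ with $r\ge5$, so that $H^r\subset C^1$.

We begin with estimates on the coefficients. Where $\nabla_k\Omega\ne0$, any distribution $\varphi$ satisfies
$$
\partial_{p_j}\int_kF\,\varphi(\Omega)=\int_k\Big[\partial_{p_j}F-\nabla_k\cdot\Big(F\,\frac{\partial_{p_j}\Omega\,\nabla_k\Omega}{|\nabla_k\Omega|^2}\Big)\Big]\varphi(\Omega).\tag{B.1}
$$
Where $\Omega\ne0$ the kernels in (6) are smooth. Thus each derivative of (6) is an integral of the same type, with at most one more derivative on $Z$. In particular, $K$ is smooth when $Z$ is smooth.

The matrix $\Delta_\sigma$ is linear in $Z$, and it is a sum of integrals with kernel $\mathrm{p.v.}\,\Omega^{-1}$. Integrating (A.3) over $u$ shows that such operators are bounded on $L^2$. By (B.1) they are bounded on $H^r$. Using $\Omega$ as a coordinate and splitting the principal value at $|\Omega|=(2+\|Z\|_{C^1})^{-1}$ gives a pointwise bound as well:
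$$
\|\Delta_\sigma\|_{H^r}\le C\|Z\|_{H^r},\qquad \|\Delta_\sigma\|_{L^\infty}\le C(1+\|Z\|_{L^\infty})\log(2+\|Z\|_{H^r}).\tag{B.2}
$$

Let $\Gamma$ be any of the gain or loss coefficients in (9), including those of the scalar equation. It is an integral, against a cutoff of $\delta(\Omega)$, of a polynomial of degree two in $Z$. By (A.4), applied to each of the three lines, the marginals of $\delta(\Omega)\,dp\,dk$ in $p$, $k$ and $p-k$ have bounded densities on compact sets. We apply (B.1), Hölder's inequality for this measure, and the Gagliardo–Nirenberg inequality. This gives
$$
\|\Gamma\|_{L^\infty}\le C(1+\|Z\|_{L^\infty})^2,\qquad \|\Gamma\|_{H^r}\le C(1+\|Z\|_{L^\infty})(1+\|Z\|_{H^r}).\tag{B.3}
$$

The right-hand side of (9) is therefore a continuous polynomial on $H^r$. Free transport is a strongly continuous group on $H^r$. We iterate by solving the linear equations with $\Delta$ and $\Gamma$ taken from the previous step. For a short time this is a contraction, and it gives a unique local solution.

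Each step preserves admissibility. With $A=i\Delta_\sigma+\frac12(\Gamma_\sigma^{in}+\Gamma_\sigma^{out})$, along characteristics we have
$$
\frac{df_\sigma}{d\tau}=-Af_\sigma-f_\sigma A^\dagger+\Gamma_\sigma^{in},\qquad \frac{d\bar f_\sigma}{d\tau}=-A\bar f_\sigma-\bar f_\sigma A^\dagger+\Gamma^{out}_\sigma .
$$
Both sources are non-negative, so $f_\sigma$ and $\bar f_\sigma$ stay non-negative. The same argument gives $n\ge0$.

Since $0\le f_\sigma\le P_\sigma$, the equation for $n$ is linear with bounded coefficients. Hence $\|Z\|_{L^\infty}\le Ce^{C\tau}$. All derivatives of $v$ are bounded, so the transport term contributes at most $C\|Z\|_{H^r}$ to the growth of the norm. By (B.2), (B.3) and the product inequality in $H^r$,
$$
\frac d{d\tau}\|Z\|_{H^r}\le C_{r,T}\,(1+\|Z\|_{H^r})\log(2+\|Z\|_{H^r})\qquad(\tau\le T).
$$
As in the argument of Beale, Kato and Majda [25], this keeps every $H^r$ norm finite on $[0,T]$. Smoothness in $\tau$ follows from the equation. Outside $\operatorname{supp}\chi$ the evolution is free transport, which preserves the Schwartz class. This proves Theorem 1.

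## Appendix C. Initial States and Local Solutions

**Initial states.** We use the Friedrichs quantization. Let $\zeta\in C_c^\infty(\mathbb R^3)$ be real and even with $\int\zeta^2d^3y=1$. Put $\zeta_q(k)=\varepsilon^{-3/4}\zeta((k-q)/\sqrt\varepsilon)$ and
$$
\mathcal T[f]=\int d^3q\;\zeta_q(-i\nabla)\,f(\varepsilon x,q)\,\zeta_q(-i\nabla).
$$
This map preserves positivity, and $\mathcal T[1]=1$. Its coefficients are
$$
\mathcal T[f]_l(k)=\int d^3y\;\zeta(y+\sqrt\varepsilon\,l)\,\zeta(y)\,f_l(k-\sqrt\varepsilon\,y).
$$
The terms of order $\sqrt\varepsilon$ vanish by parity, so $\|\mathcal T[f]-f\|_q\le C\varepsilon$ for $q=2,\infty$. We set
$$
G_F^<(0,0)=P_-+\sum_\sigma\sigma P_\sigma\mathcal T[f_\sigma]P_\sigma,\qquad G_B^<(0,0)=\mathrm{diag}\big(\mathcal T[n],\,1+\mathcal T[n]^t\big).
$$
Then $0\le G_F^<(0,0)\le1$ and $\mathcal T[n]\ge0$. These operators define gauge invariant Gaussian states that satisfy (12). Since the coefficients are continuous, testing with narrow wave packets shows that the same inequalities hold for the restrictions to a box.

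**Local solutions.** For a given Hermitian $\Sigma$, let $\mathcal U$ solve the Volterra equation
$$
(\partial_t+ih)\,\mathcal U(t,t')=-\varepsilon\kappa\int_{t'}^t\Sigma^\rho(t,s)\,\mathcal U(s,t')\,ds,\qquad \mathcal U(t',t')=1 .
$$
Define the Hermitian pair
$$
G^\gtrless(t,t')=\mathcal U(t,0)G^\gtrless(0,0)\,\mathcal U(t',0)^\dagger+\varepsilon\int_0^t\!ds\int_0^{t'}\!ds'\;\mathcal U(t,s)\kappa\Sigma^\gtrless(s,s')\kappa\,\mathcal U(t',s')^\dagger .\tag{C.1}
$$
Differentiation gives $L_\Sigma G=0$, except that $G^\rho(s,t')$ in the last integral is replaced by $\kappa\,\mathcal U(t',s)^\dagger$.

Consider the function equal to $\mathcal U(t,t')\kappa$ for $t\ge t'$ and to $\kappa\,\mathcal U(t',t)^\dagger$ for $t\le t'$. By the forward and backward equations for $\mathcal U$, it solves the same Volterra equation in $t$ as $G^\rho$, with the same value at $t=0$. The two therefore agree. Hence $L_\Sigma G=0$ and $G^\rho(t,t)=\kappa$.

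By (5), the map from $G$ to (C.1) with $\Sigma=\Sigma[G]$ is a Volterra map that is Lipschitz on bounded sets in $\|\cdot\|_\infty$. Picard iteration in the interaction picture gives a solution of (3) with continuous coefficients. It can be continued as long as $\|G\|_\infty$ is bounded.

**Comparison.** Let $G$ and $G'$ be Hermitian, with the same initial value, and suppose that $\|L_\Sigma G-L_{\Sigma'}G'\|_\infty\le\eta$. Assume that $G,G',\Sigma,\Sigma'$ are bounded. In the interaction picture, integrate the difference of the equations along the diagonal from $(0,0)$ to $(t',t')$, and then from $(t',t')$ to $(t,t')$ with $t\ge t'$. At the point with first argument $s$, only times up to $s$ occur. On a fixed time interval this gives
$$
\sup_{[0,t]^2}\|G-G'\|_\infty\le C\int_0^tds\,\Big(\eta+\sup_{[0,s]^2}\|G-G'\|_\infty+\sup_{[0,s]^2}\|\Sigma-\Sigma'\|_\infty\Big).\tag{C.2}
$$
In particular, the solution of (3) is unique.
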